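\documentclass{amsart}
\usepackage{amssymb,times}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Lg}{\mathcal{L}}
\newcommand{\Ld}{\mathcal{L}^{\dagger}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\title[A Complexity Theory of Milestoning]{A Complexity Theory of Milestoning\\ (without the Committor)}
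\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Milestoning assembles the kinetics of a rare event from short trajectories. It is exact when the milestones are level sets of the committor function, but this function is itself unknown. We prove that it is not needed. Suppose that the dynamics relaxes in a time $\kappa$ inside each of $N$ overlapping windows, and that equilibrium samples and weights of these windows are available. Then a variant of milestoning with memory gives the reaction rate to relative accuracy $\eps$ from trajectories of mean length $O(\kappa\log(1/\eps))$. Up to logarithms, their number is $N^2(1+\kappa\Lambda)^2\eps^{-2}$, where $1/\Lambda$ is the time scale of the motion across a window. Neither the dimension nor the size of the rate enters this bound, and no separation of time scales is assumed. The result covers nonreversible diffusions and the inertial Langevin equation. For nested milestones it also gives the committor and, unless the intermediate region is far more populated than the reactant, the mean first passage time. For a class of potentials that are nonconvex in a fixed number of directions, it yields exponentially small rates from a number of force evaluations that is polynomial in the dimension and the inverse temperature.
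\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Molecular simulations resolve the local motions of very large systems with ease. The events one would most like to study, such as a change of conformation or the unbinding of a ligand, remain out of direct reach for two separate reasons. The waiting time for such an event grows exponentially with the height of the barriers, which rules out plain simulation. The cost of solving the Kolmogorov equation on a grid grows exponentially with the dimension, which rules out the deterministic alternative. Rare event methods are designed to avoid both exponentials at once. The basic theoretical question about any of them is whether it does.

Milestoning, due to Faradjian and Elber \cite{FE}, is among the most widely used of these methods. One places a family of surfaces between the reactant and the product and launches short trajectories from each. Their statistics are assembled into a small linear system, whose solution approximates the reaction rate and the mean first passage times (MFPTs). The method forgets where on a surface a trajectory arrived, and this causes an error that no amount of sampling removes.

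There are two known ways to eliminate this error. In \emph{optimal milestoning}, proposed in \cite{VVCE} and made rigorous by Lin, Lu and Vanden-Eijnden \cite{LLV}, the surfaces are level sets of the backward committor function, and the MFPTs are then exact. But the committor solves the very equation one set out to avoid. The paper \cite{LLV} ends by asking for efficient ways to compute these surfaces, and for estimates of the error made with inexact ones. In \emph{exact milestoning} \cite{BRE} the surfaces are arbitrary, and the arrival distributions are found by iteration. Convergence of this and related iterations is studied in \cite{ABRE,EVK}, but not the cost of reaching a given relative accuracy.

A parallel line of work views milestoning and Markov state models as Galerkin methods \cite{SNLSV,TGDW}; see \cite{WD} for a recent review. Their projection error is estimated in \cite{SNS}. Memory corrections are developed in \cite{AJP,LGSWD}, and work very well in numerical tests. The result closest to ours is that of Cheng and Weare \cite{CW}. For a class of finite Markov chains they prove that short trajectories give a relative asymptotic variance polynomial in the number of states. They ask for a theory in continuous spaces that controls both the approximation and the estimation error. Since a grid has exponentially many states in high dimension, such a theory must allow most degrees of freedom to remain unresolved.

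This paper gives such a theory. Its main conclusion is that \emph{if the dynamics relaxes quickly between neighboring milestones, then the reaction rate can be computed to any relative accuracy, at polynomial cost, from equilibrium information and short unbiased trajectories.} The milestones need not be close to isocommittor surfaces. There may be any number of barriers and intermediate wells, and the unresolved variables need not be faster than the resolved ones. The hypothesis follows from a Poincar\'e inequality in each window, which is the usual condition for equilibrium sampling in that window to be efficient. In this sense the kinetics is no harder than the thermodynamics. We know of no earlier bound of this kind that is uniform in both the dimension and the size of the rate.

The estimator combines known ideas. It uses flux correlations as in the reactive flux method \cite{Ch}, stratification as in umbrella sampling \cite{DTVW}, stopped trajectories as in \cite{St}, and a memory recursion related to that of \cite{LGSWD}. Our analysis treats the recursion as a two-grid iteration \cite{Ha} on a partition of unity \cite{MB}. The main point is that the systematic and the statistical errors can both be controlled in one energy norm, in which the committor has a size of the order of the square root of the rate. Absolute errors in this norm become relative errors in the rate.

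The paper is arranged as follows. Sec.~\ref{sec:setup} describes the method and states the results. Sec.~\ref{sec:warm} expresses the rate through flux correlations. Sec.~\ref{sec:memory} shows that the memory decays exponentially, and Sec.~\ref{sec:data} treats finite data. Sec.~\ref{sec:verify} verifies the assumptions, and Sec.~\ref{sec:conclusion} concludes. The more technical proofs are in the appendices.

\section{Set-up and main results}\label{sec:setup}

\subsection{Set-up}

We treat two kinds of dynamics.
\begin{itemize}
\item[(D)] A positive recurrent diffusion on $\RR^d$ with generator $\Lg u=\nabla\cdot(a\nabla u)+b\cdot\nabla u$ and invariant density $\rho>0$. The coefficients are smooth and $a$ is symmetric positive definite. As in \cite{LLV}, detailed balance is not assumed.
\item[(K)] The inertial Langevin equation
\[
dx=p\,dt,\qquad dp=-\nabla V(x)\,dt-\gamma p\,dt+\sqrt{2\gamma/\beta}\,d\mathcal W,
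\]
where $V$ is smooth and bounded below, $e^{-\beta V}$ is integrable, and $\nabla^2V\ge-\omega^2$.
\end{itemize}
In both cases $\{X(t)\}_{t\in\RR}$ denotes the stationary ergodic process, $\pi$ its invariant distribution, and $\EE$ its expectation. We write $\EE_x$ and $\EE_\mu$ for other initial conditions, and $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the inner product and norm of $L^2(\pi)$. The generator of the time-reversed process is $\Ld$. On a function $v$ of the configuration $x$ it acts by
\[
\Ld v=\nabla\cdot(a\nabla v)+(2a\nabla\log\rho-b)\cdot\nabla v\ \text{ in (D)},\qquad \Ld v=-p\cdot\nabla v\ \text{ in (K)}.
\]
We set $\Gamma(u,v)=\nabla u\cdot a\nabla v$ in (D) and $\Gamma(u,v)=(\gamma/\beta)\nabla_pu\cdot\nabla_pv$ in (K).

Let $A$ and $B$ be disjoint closed sets with nonempty interior, defined in terms of the configuration alone. Let $\Omega$ be the complement of $A\cup B$, and let $\zeta=\inf\{t\ge0:X(t)\in A\cup B\}$.

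\begin{definition}[Rate and MFPT]
The \emph{reaction rate} $\nu$ is the mean number of transitions from $A$ to $B$ per unit time. The \emph{committors} are $q(x)=\PP_x(X(\zeta)\in A)$ and the same probability $q^-(x)$ for the reversed process. The \emph{MFPT} $T_{A,B}$ is the long-run average of the time from an arrival in $A$, coming from $B$, to the next arrival in $B$.
\end{definition}

The fraction of time during which $A$ is the set visited last is $\rho_A=\int q^-d\pi\ge\pi(A)$. By the ergodic theorem,
\[
T_{A,B}=\rho_A/\nu,\qquad T_{A,B}+T_{B,A}=1/\nu .
\]

\begin{definition}[Windows]
Let $\{\phi_j\}$ be a finite partition of unity by nonnegative $C^2$ functions of the configuration. The \emph{windows} are the sets $W_j=\{\phi_j>0\}$. We assume that each is nonempty and that none meets both $A$ and $B$. Their weights and distributions are $\pi_j=\int\phi_j\,d\pi$ and $\mu_j=\phi_j\pi/\pi_j$. A window is \emph{active} if it meets $\Omega$. The active windows are indexed by $J$, and $N=|J|$.

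The \emph{coarse space} $\VV$ consists of the functions $v=\sum_jc_j\phi_j$ such that $c_j=0$ when $W_j$ meets $B$, and $c_j$ takes a common value $v(A)$ when $W_j$ meets $A$. We put $\VV_0=\{v\in\VV:v(A)=0\}$. Note that $\dim\VV\le N$.
\end{definition}

\begin{definition}[Nested windows]
Let $\xi$ be a smooth function of the configuration, and consider the milestones $M_j=\{\xi=z_j\}$, where $z_0<\dots<z_{N+1}$. The windows are \emph{nested} if $A=\{\xi\le z_1\}$, $B=\{\xi\ge z_N\}$, and each $\phi_j$, $0\le j\le N+1$, is a $C^2$ function of $\xi$ with $W_j=\{z_{j-1}<\xi<z_{j+1}\}$. Here $z_{-1}=-\infty$ and $z_{N+2}=+\infty$.
\end{definition}

This is the geometry of \cite{LLV}, and $T_{A,B}$ is then the MFPT from $M_1$ to $M_N$ as defined there. General windows allow grids in several collective variables.

Let $s_j(u)$ be the standard deviation of $u$ under $\mu_j$, and define the seminorm
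\[
\osc(u)=\Big(\sum_{j\in J}\pi_j\,s_j(u)^2\Big)^{1/2}\le\|u\|.
\]
We make three assumptions, with constants $\alpha\in(0,1)$ and $\kappa,\Lambda>0$.
\begin{itemize}
\item[(A1)] \emph{Geometry.} For $j\in J$, each of the sets $A,B,\Omega$ that meets $W_j$ has $\mu_j$-measure at least $\alpha$. In case (D), the windows are nested or the diffusion is reversible.
\item[(A2)] \emph{Local relaxation.} If $\sigma$ is an independent exponential time of mean $\kappa$, then
\[
\osc(u)^2\le\EE\,|u(X(\sigma))-u(X(0))|^2\qquad\text{for all }u\in L^2(\pi).
\]
\item[(A3)] \emph{Resolution.} For $j\in J$ there is a function $g_j\ge0$ with $\int e^{g_j/\Lambda}d\mu_j\le2$ such that, on $W_j$,
\[
|\Ld v|\le g_j\,s_j(v),\qquad\Gamma(v,v)\le g_j\,s_j(v)^2\qquad\text{for all }v\in\VV .
\]
\end{itemize}
The substantial assumption is (A2). It says that within a time $\kappa$ every observable changes at least as much as it varies inside the windows. It does not limit the time needed to travel from one window to a distant one. Assumption (A3) says that coarse functions change at a rate of at most about $\Lambda$. One arranges it by choosing windows across which the free energy varies by $O(1/\beta)$.

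\begin{definition}[Milestoning with memory]\label{def:method}
Fix a lag $\tau>0$, a memory length $m$ and a sample size $n$. Let $\sigma_1<\sigma_2<\cdots$ be the points of an independent Poisson process of rate $1/\tau$, and write $\Delta_kw=w(X(\sigma_k\wedge\zeta))-w(X(0))$. For $1\le k\le m$ and $v,w\in\VV$ set
\begin{align*}
G_k(v,w)&=\EE\big[\Gamma(v,w)(X(0))-\Ld v(X(0))\,\Delta_kw\big],\\
\ell_k(v)&=\EE\big[v(X(0))+\Ld v(X(0))\,(\sigma_k\wedge\zeta)\big].
\end{align*}
To obtain estimates $\hat G_k$ and $\hat\ell_k$, write $\EE=\sum_j\pi_j\EE_{\mu_j}$ and replace the $\pi_j$ by given approximations $\hat\pi_j$. For $j\in J$, replace $\EE_{\mu_j}$ by an average over $n$ independent trajectories, each with its own clock and run until $\sigma_m\wedge\zeta$. In the other windows the integrands are known constants.

For $\iota\in\{0,1\}$, determine successively $v_1\in\VV$ with $v_1(A)=1-\iota$ and $v_2,\dots,v_m\in\VV_0$ from the linear systems
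\begin{equation}\label{eq:rec}
\hat Z_i(v):=\sum_{k=1}^i\hat G_k(v,v_{i+1-k})-\iota\,\hat\ell_i(v)=0\qquad\text{for all }v\in\VV_0 .
\end{equation}
Take any $f\in\VV$ with $f(A)=1$; by \eqref{eq:rec} the choice does not matter. The outputs are
\[
\hat\nu=\hat Z_m(f),\quad \hat q(x)=\sum_{k=1}^m\EE_x\,v_{m+1-k}(X(\sigma_k\wedge\zeta))\qquad\text{from }\iota=0,
\]
and $\hat\rho_A=-\hat Z_m(f)$ from $\iota=1$. Finally $\hat T_{A,B}=\hat\rho_A/\hat\nu$.
\end{definition}

\begin{remark}
For nested windows, write $\hat G_1$ as a matrix in the basis of smoothed steps $\phi_0+\dots+\phi_i$, $1\le i<N$. When $m=1$, the inverse of $\hat\nu$ is the sum of the entries of $\hat G_1^{-1}$. For a diagonal matrix this is the rule of resistances in series used in ordinary milestoning. The off-diagonal entries and the matrices $\hat G_k$, $k\ge2$, restore the correlations between successive crossings.
\end{remark}

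\subsection{Main results}

From now on (A1)--(A3) are in force, and
\[
\tau\ge36\kappa/\alpha,\qquad\text{so that}\qquad\theta:=3\sqrt{\kappa/(\alpha\tau)}\le\tfrac12 .
\]
Only an upper bound on $\kappa$ is therefore needed to run the method. The first result bounds the systematic error for milestones that are not optimal.

\begin{theorem}\label{thm:bias}
If the exact forms $G_k$ are used in \eqref{eq:rec} with $\iota=0$, then the systems are uniquely solvable and $|\hat\nu/\nu-1|\le\frac14\theta^{m+1}$.
\end{theorem}

To state the main theorem, let $H$ be the space of functions in $L^2(\pi)$ that vanish on $A\cup B$, and put
\[
\Theta=\sup_{u\in H\setminus\{0\}}\frac{\|u\|_{L^1(\pi)}}{\osc(u)},\qquad\chi=\frac{\Theta\sqrt{\tau\nu}}{\rho_A}.
\]
The number $\chi$ measures how much probability can be trapped in $\Omega$. It does not affect the rate.

\begin{theorem}\label{thm:main}
There is a constant $C$, depending only on $\alpha$, with the following property. Let $0<\eps<1$ and
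\[
m=\lceil\log_2(C/\eps)\rceil,\qquad n\ge C\,N(1+\tau\Lambda)^2\,\eps^{-2}\,m^3\log^2(2Nn).
\]
Suppose that $|\hat\pi_j-\pi_j|\le\sqrt{N/n}\,\pi_j$ for all $j$. Then, with probability at least $3/4$, the systems \eqref{eq:rec} are uniquely solvable and
\[
|\hat\nu/\nu-1|\le\eps,\qquad|\hat T_{A,B}/T_{A,B}-1|\le\eps(1+\chi).
\]
If the windows are nested, then $\chi\le C\tau\Lambda\,\pi(\Omega)/\rho_A$, and on the same event
\[
\|\hat q-q\|_{L^2(\mu_j)}\le\eps\,\kappa\Lambda\qquad\text{for every }j\in J.
\]
\end{theorem}

The expected total simulated time is at most $Nnm\tau$. With $\tau=36\kappa/\alpha$ this is
\[
\kappa\,N^2(1+\kappa\Lambda)^2\,\eps^{-2}
\]
up to logarithms of $N$, $\kappa\Lambda$ and $1/\eps$. Taking the median of $O(\log(1/\delta))$ repetitions lowers the failure probability for $\hat\nu$ and $\hat T_{A,B}$ to $\delta$.

For nested windows, the commute time $1/\nu$ is thus always obtained at polynomial cost. So is the longer of the two MFPTs, for which $\rho_A\ge1/2$. The shorter one is obtained whenever $\pi(\Omega)$ is at most polynomially larger than $\rho_A$. The committor is accurate in every window, however improbable that window is.

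The next result reduces (A2) to a static condition.

\begin{proposition}\label{prop:poincare}
Suppose that for every $j\in J$ and every bounded smooth function $u$ of the configuration,
\begin{equation}\label{eq:poincare}
s_j(u)^2\le\kappa_0\int\nabla u\cdot a\nabla u\,d\mu_j ,
\end{equation}
where we take $a=\beta^{-1}\mathrm{Id}$ in case (K). Then (A2) holds with $\kappa=\kappa_0$ in case (D), and with $\kappa=44\big(\gamma\kappa_0+(1+\omega^2\kappa_0)/\gamma\big)$ in case (K).
\end{proposition}

Finally we make all constants explicit in a standard situation. Write $x=(z,y)\in\RR^r\times\RR^{d-r}$ and let $\beta\ge3$. Let $V$ be as in (K), with $-K\le\nabla^2V\le K$. The dynamics is either inertial or overdamped, the latter meaning $a=\beta^{-1}\mathrm{Id}$ and $b=-\nabla V$. Let $A$ and $B$ be defined by $z$ lying in two disjoint unions of closed unit lattice cubes, with $\Omega\subset\{|z|\le K\}$. Let $F(z)=-\beta^{-1}\log\int e^{-\beta V}dy$ be the free energy, and assume that for $|z|\le K+\sqrt r$,
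\begin{equation}\label{eq:cond}
|\nabla F(z)|\le K,\qquad\Var(u\mid z)\le K\beta^{-1}\,\EE\big[|\nabla_yu|^2\mid z\big]\quad\text{for all smooth }u .
\end{equation}
Conditions of this type are used to justify effective dynamics \cite{LL}. The error there is small only when $y$ relaxes much faster than $z$, which we do not require. The rate $\nu$ is typically of order $e^{-c\beta}$.

\begin{corollary}\label{cor:low}
In this setting, with constants depending only on $K$, $r$ and $\gamma$:
\begin{itemize}
\item[(a)] For suitable windows, Theorem~\ref{thm:main} gives $\nu$ to relative accuracy $\eps$ from an expected simulated time of at most $C\beta^{2r+2}\eps^{-2}\log^6(\beta/\eps)$ in the overdamped case, and $C\beta^{2r+1}\eps^{-2}\log^6(\beta/\eps)$ in the inertial case. These bounds do not depend on $d$.
\item[(b)] Suppose also that $\nabla_y^2V\ge1/K$, $|\nabla V(0)|\le K$ and $F(z)\ge F(0)+|z|/K-K$. Then no samples or weights need be supplied. With probability at least $2/3$, $\nu$ can be computed to relative accuracy $\eps$ from a number of evaluations of $\nabla V$ that is polynomial in $d$, $\beta$ and $1/\eps$.
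\end{itemize}
If $r=1$, $A$ and $B$ are half-spaces and $\pi(\Omega)\le K\pi(A)$, then the same holds for $T_{A,B}$, with the powers $\beta^6$ and $\beta^4$ in (a).
\end{corollary}

\section{Warm-up: the rate as a flux correlation}\label{sec:warm}

We first collect identities that do not use (A2). Their proofs are probabilistic, so they need no regularity of the committor and apply equally to (D) and (K).

Killing the process at time $\zeta$ defines a strongly continuous contraction semigroup on $H$. We call its generator $L$. The adjoint semigroup is that of the killed reversed process. Put
\[
R=(1-\tau L)^{-1},\qquad Su(x)=\EE_x\,u(X(\sigma_1\wedge\zeta)),\qquad\En(v,u)=-\langle\Ld v,u\rangle .
\]
Then $S=R$ on $H$, $Sq=q$, and $\EE_x[\sigma_i\wedge\zeta]=\tau\sum_{k=1}^iR^k\one_\Omega(x)$. For $v\in\VV$, the function $\Ld v$ vanishes almost everywhere on $A\cup B$, because $v$ is constant on each of these sets. Moreover (A3) gives
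\begin{equation}\label{eq:inverse}
\|\Ld v\|^2\le2\Lambda^2\osc(v)^2,\qquad\int\Gamma(v,v)\,d\pi\le\Lambda\osc(v)^2 .
\end{equation}

\begin{lemma}\label{lem:id}
For $v,w\in\VV$ and $u\in H$:
\begin{itemize}
\item[(a)] $\En(v,w)=\int\Gamma(v,w)\,d\pi$, and hence $G_k(v,w)=\En(v,S^kw)$;
\item[(b)] $\En(v,q)=\nu\,v(A)$, and in particular $\nu<\infty$;
\item[(c)] $\tau\,\En(v,Ru)=\langle v-v(A)q^-,(1-R)u\rangle$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) In case (K) both sides vanish. In case (D), It\^o's formula and stationarity give $\int\Ld\varphi\,d\pi=0$ for every bounded $C^2$ function $\varphi$ with $\Ld\varphi\in L^1(\pi)$. If the diffusion is reversible, then $\En$ is symmetric on $\VV$, and we take $\varphi=vw$. If the windows are nested, we view $v$ and $w$ as functions of $\xi$ and take $\varphi(\xi)$ with $\varphi'=wv'$. Then $\Ld\varphi=w\Ld v+\Gamma(v,w)$.

(b) Let $Y(t)=X(-t)$, and let $I(t)$ be the indicator that the last visit of $Y$ to $A\cup B$ up to time $t$ was in $A$. Then $\EE[I(0)\mid X(0)]=q(X(0))$. The process $I(t)\big(v(Y(t))-v(A)\big)$ is continuous when $Y$ arrives in $A$, and it jumps by $v(A)$ when $Y$ arrives in $B$ from $A$. Its increment over $[0,t]$ is therefore
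\[
\int_0^tI\,dv(Y)+v(A)\,\#\{\text{transitions of $Y$ from $A$ to $B$ in }[0,t]\}.
\]
This increment has mean zero by stationarity. The integral has mean $t\langle q,\Ld v\rangle$ by \eqref{eq:inverse}. Since transitions in the two directions alternate, $Y$ has the same rate $\nu$ as $X$.

(c) The function $y=v-v(A)q^-$ belongs to $H$. Apply Dynkin's formula to $v$ along the stopped reversed process, for which $q^-$ is invariant. This shows that $y$ is in the domain of $L^*$, with $L^*y=\Ld v$. Now use $-\tau LR=1-R$.
\end{proof}

The next lemma says that the committors change at the rate $\nu$. It is the source of all our relative error bounds.

\begin{lemma}\label{lem:slow}
For $t\ge0$ and $u\in\{q,q^-\}$,
\[
\EE|u(X(t))-u(X(0))|^2\le2\nu t,\qquad\EE|q(X(t\wedge\zeta))-q(X(0))|^2\le8\nu t .
\]
\end{lemma}

\begin{proof}
Let $I^+(t)$ be the indicator that the first visit of $X$ to $A\cup B$ at or after time $t$ is in $A$. This process jumps down at rate $\nu$ and up at rate $\nu$. Given the past up to time $t$, the conditional means of $I^+(t)$ and $I^+(0)$ are $q(X(t))$ and $q(X(t\wedge\zeta))$. By stationarity,
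\[
\EE|q(X(t))-q(X(0))|^2=2\,\EE\big[q(X(0))\,(I^+(0)-I^+(t))\big]\le2\nu t .
\]
Time reversal gives the same bound for $q^-$. Finally, Jensen's inequality gives
\[
\EE|q(X(t\wedge\zeta))-q(X(t))|^2\le\PP(I^+(0)\ne I^+(t))\le2\nu t,
\]
and the second claim follows from the triangle inequality.
\end{proof}

\section{Exponential decay of the memory}\label{sec:memory}

We need three lemmas. The first shows that the oscillation controls the distance to the coarse space.

\begin{lemma}\label{lem:interp}
If $u\in L^2(\pi)$ is constant on $A$ and zero on $B$, there is $\II u\in\VV$ that agrees with $u$ on $A\cup B$ and satisfies $\|u-\II u\|\le\alpha^{-1/2}\osc(u)$.
\end{lemma}

\begin{proof}
Let $\II u=\sum_jc_j\phi_j$, where $c_j$ is the value of $u$ on $A$ or on $B$ if $W_j$ meets that set, and $c_j=\int u\,d\mu_j$ otherwise. In the first case, and for $j\in J$, the function $u-c_j$ vanishes on a set of $\mu_j$-measure at least $\alpha$. Then $(\int(u-c_j)d\mu_j)^2\le(1-\alpha)\int(u-c_j)^2d\mu_j$. In both cases $\int(u-c_j)^2d\mu_j\le s_j(u)^2/\alpha$. It remains to integrate $(u-\II u)^2\le\sum_j\phi_j(u-c_j)^2$.
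\end{proof}

Together with (A2) and Lemma~\ref{lem:slow}, this gives, for $u\in\{q,q^-\}$,
\begin{equation}\label{eq:qapprox}
\osc(u)\le\sqrt{2\kappa\nu},\qquad\|u-\II u\|\le\sqrt{2\kappa\nu/\alpha}\le\tfrac12\theta\sqrt{\tau\nu}.
\end{equation}

The energy norm announced in the introduction is
\[
\|u\|_\tau^2=\langle u,(1-R)u\rangle,\qquad u\in H.
\]
If $w=Ru$, then $u=w-\tau Lw$, and so
\begin{equation}\label{eq:energy}
\|u\|_\tau^2=\tau\langle w,-Lw\rangle+\tau^2\|Lw\|^2 .
\end{equation}
Both terms are nonnegative. It follows that
\begin{equation}\label{eq:firm}
\|(1-R)u\|\le\|u\|_\tau\le\|u\|,\qquad\|Ru\|_\tau\le2\|u\|_\tau .
\end{equation}
These inequalities take the place of reversibility in what follows. The second lemma shows that one lag brings any function close to $\VV_0$. Distances are measured in $L^2(\pi)$.

\begin{lemma}\label{lem:smooth}
For $u\in H$ we have $\osc(Ru)\le3\sqrt{\kappa/\tau}\,\|u\|_\tau$. Consequently
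\[
\dist(Ru,\VV_0)\le\theta\|u\|_\tau,\qquad\osc(u)\le\tfrac32\|u\|_\tau .
\]
\end{lemma}

\begin{proof}
Let $R_\kappa=(1-\kappa L)^{-1}$ and let $\sigma$ be as in (A2). For $y\in H$,
\begin{align*}
2\langle y,(1-R_\kappa)y\rangle&=\EE\big[y(X(0))^2+y(X(\sigma))^2-2y(X(0))\,y(X(\sigma))\one_{\{\sigma<\zeta\}}\big]\\
&\ge\tfrac12\EE|y(X(\sigma))-y(X(0))|^2\ge\tfrac12\osc(y)^2 .
\end{align*}
Take $w=Ru$ and $y=w-\kappa Lw$. By \eqref{eq:energy}, used with both lags,
\[
\langle y,(1-R_\kappa)y\rangle=\kappa\langle w,-Lw\rangle+\kappa^2\|Lw\|^2\le(\kappa/\tau)\|u\|_\tau^2 .
\]
Hence $\osc(w)\le\osc(y)+\kappa\|Lw\|\le3\sqrt{\kappa/\tau}\,\|u\|_\tau$. The two consequences follow from Lemma~\ref{lem:interp} and \eqref{eq:firm}.
\end{proof}

The third lemma describes the effect of solving a coarse system, exactly or approximately.

\begin{lemma}\label{lem:galerkin}
If $u\in H$ satisfies $|\langle v,(1-R)u\rangle|\le\delta\|v\|_\tau$ for all $v\in\VV_0$, then $\|u\|_\tau\le\dist(u,\VV_0)+2\delta$.
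\end{lemma}

\begin{proof}
Let $v$ be the orthogonal projection of $u$ on $\VV_0$, and $D=\|u-v\|$. By \eqref{eq:firm},
\[
\|u\|_\tau^2=\langle u-v,(1-R)u\rangle+\langle v,(1-R)u\rangle\le D\|u\|_\tau+\delta(\|u\|_\tau+D).
\]
This is impossible if $\|u\|_\tau>D+2\delta$.
\end{proof}

An element of $\VV$ with zero oscillation is constant on every window, and so it is zero. Thus $\osc$ is a norm on the finite-dimensional space $\VV$. By Lemma~\ref{lem:interp}, $\|u\|\le c\osc(u)$ on $H$ for some finite $c$. This constant may be enormous, and it will not enter our estimates. It shows that $\Theta<\infty$ and that $1-R$ is coercive on $H$. Hence there is a unique $U\in H$ with
\[
U=R(U+\tau\one_\Omega).
\]
This is the equation for the mean exit time from $\Omega$. Lemma~\ref{lem:id}(c) gives
\[
\En(v,U)=\int v\,d\pi-\rho_A\,v(A)\qquad\text{for }v\in\VV .
\]

We can now describe the error in the recursion. Put $(u^*,Z^*)=(q,\nu)$ if $\iota=0$, and $(u^*,Z^*)=(U,-\rho_A)$ if $\iota=1$. Let $v_1,\dots,v_m$ be any coarse functions with the boundary values of Definition~\ref{def:method}, and define
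\[
u_0=0,\qquad u_i=S(u_{i-1}+v_i)+\iota\tau R\one_\Omega,\qquad d_i=u_{i-1}+v_i-u^*\in H .
\]
Thus $u_i=\sum_{k\le i}S^kv_{i+1-k}+\iota\,\EE_{\,\cdot}[\sigma_i\wedge\zeta]$. Since $u^*=Su^*+\iota\tau R\one_\Omega$, we have
\begin{equation}\label{eq:d}
u_i-u^*=Rd_i,\qquad d_1=v_1-u^*,\qquad d_i=Rd_{i-1}+v_i\quad(i\ge2).
\end{equation}
Let $Z_i$ be the expression in \eqref{eq:rec} formed with the exact $G_k$ and $\ell_k$. Then $Z_i(v)=\En(v,u_i)-\iota\int v\,d\pi$, so Lemma~\ref{lem:id} gives the key identity
\begin{equation}\label{eq:key}
Z_i(v)=Z^*v(A)+\tau^{-1}\langle v-v(A)q^-,(1-R)d_i\rangle,\qquad v\in\VV .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:bias}]
On $\VV_0$ we have $\tau G_1(v,v)=\|v\|_\tau^2$, so each system has a unique solution. By \eqref{eq:key}, $\langle v,(1-R)d_i\rangle=0$ for $v\in\VV_0$. Lemmas~\ref{lem:galerkin} and~\ref{lem:smooth} and \eqref{eq:d} give
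\[
\|d_1\|_\tau\le\|q-\II q\|\le\tfrac12\theta\sqrt{\tau\nu},\qquad\|d_i\|_\tau\le\dist(Rd_{i-1},\VV_0)\le\theta\|d_{i-1}\|_\tau .
\]
Now evaluate \eqref{eq:key} at $f=\II q^-$. By \eqref{eq:qapprox} and \eqref{eq:firm},
\[
|\hat\nu-\nu|\le\tau^{-1}\|f-q^-\|\,\|d_m\|_\tau\le\tfrac14\theta^{m+1}\nu .\qedhere
\]
\end{proof}

\section{Rates and mean first passage times from finite data}\label{sec:data}

Trajectories started in a heavy window almost never reach a very light one. Many matrix elements of $G_k$ will therefore be estimated with no relative accuracy at all. This does no harm, because the matrix as a whole is accurate in the right norm. Equip $\VV$ with the Hilbert norm
\[
|w|_\tau^2=\|w-w(A)q\|_\tau^2+w(A)^2\,\tau\nu ,
\]
which coincides with $\|w\|_\tau^2$ on $\VV_0$. We say that the data are \emph{$\eta$-accurate} if, for all $k\le m$ and $v,w\in\VV$,
\begin{equation}\label{eq:acc}
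\begin{aligned}
\tau\,|(\hat G_k-G_k)(v,w)|&\le\eta\,\osc(v)\,|w|_\tau,\\
|(\hat\ell_k-\ell_k)(v)|&\le\eta\,\big(\Theta\osc(v)+\|v\|_{L^1(\pi)}\big).
\end{aligned}
\end{equation}
In this section and in Appendices~\ref{app:sampling} and~\ref{app:nested}, $C$ denotes constants that depend only on $\alpha$.

\begin{lemma}\label{lem:sampling}
Suppose that $n\ge N$ and $|\hat\pi_j-\pi_j|\le\sqrt{N/n}\,\pi_j$ for all $j$. With probability at least $3/4$, the data are $\eta$-accurate with
\[
\eta=C(1+\tau\Lambda)\,m^{3/2}\log(2Nn)\sqrt{N/n}.
\]
\end{lemma}

The proof is in Appendix~\ref{app:sampling}. We next show that the recursion does not amplify such errors.

\begin{proposition}\label{prop:stable}
Suppose that the data are $\eta$-accurate and $m\eta\le1/48$. Then the systems \eqref{eq:rec} are uniquely solvable and, with $\eta'=C(2^{-m}+\eta)$,
\[
|\hat\nu-\nu|\le\eta'\nu,\qquad|\hat\rho_A-\rho_A|\le\eta'(1+\chi)\rho_A,\qquad\osc(\hat q-q)\le\eta'\sqrt{\kappa\nu}.
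\]
\end{proposition}

\begin{proof}
On $\VV_0$ we have $\tau\hat G_1(v,v)\ge(1-2\eta)\|v\|_\tau^2$ by Lemma~\ref{lem:smooth}, which gives solvability. Let $v_i$ be the computed solutions, and define $u_i$, $d_i$ and $Z_i$ from them as above. Put
\[
\lambda=\sqrt{\tau\nu}\ \text{ if }\iota=0,\qquad\lambda=\tau\Theta\ \text{ if }\iota=1,\qquad\Sigma=2\lambda+\sum_{i=1}^m|v_i|_\tau .
\]

We first claim that
\begin{equation}\label{eq:start}
\dist(d_1,\VV_0)\le2\lambda,\qquad|v_1|_\tau\le\|d_1\|_\tau+2\lambda .
\end{equation}
For $\iota=0$ this follows from \eqref{eq:qapprox} and the definition of $|\cdot|_\tau$. For $\iota=1$, since $0\le R\one_\Omega\le1$,
\[
\|U\|_\tau^2=\tau\langle U,R\one_\Omega\rangle\le\tau\Theta\osc(U)\le\tfrac32\lambda\|U\|_\tau ,
\]
so $\|U\|_\tau\le\frac32\lambda$. Testing the definition of $\Theta$ on $\one_\Omega$ gives $\Theta\ge\sqrt{\pi(\Omega)}$, so $\|\tau\one_\Omega\|_\tau\le\lambda$. Lemma~\ref{lem:smooth} applied to $U=R(U+\tau\one_\Omega)$ now yields \eqref{eq:start}.

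For $v\in\VV_0$ we have $\hat Z_i(v)=0$. Hence \eqref{eq:key} and \eqref{eq:acc} give
\[
|\langle v,(1-R)d_i\rangle|=\tau|Z_i(v)-\hat Z_i(v)|\le\eta\Sigma\osc(v)\le2\eta\Sigma\|v\|_\tau .
\]
By Lemmas~\ref{lem:galerkin} and~\ref{lem:smooth}, $\|d_1\|_\tau\le2\lambda+4\eta\Sigma$ and $\|d_i\|_\tau\le\frac12\|d_{i-1}\|_\tau+4\eta\Sigma$. Therefore
\[
\|d_i\|_\tau\le2^{2-i}\lambda+8\eta\Sigma .
\]
For $i\ge2$, \eqref{eq:d} and \eqref{eq:firm} give $|v_i|_\tau\le\|d_i\|_\tau+2\|d_{i-1}\|_\tau$. Summing over $i$ and using \eqref{eq:start},
\[
\Sigma\le4\lambda+3\sum_{i=1}^m\|d_i\|_\tau\le16\lambda+24m\eta\Sigma .
\]
Thus $\Sigma\le32\lambda$ and $\|d_m\|_\tau\le(2^{2-m}+256\eta)\lambda$. For $\iota=0$ we have $\hat q-q=Rd_m$, so the bound on $\hat q$ follows from Lemma~\ref{lem:smooth}.

To bound the output, take $f=\II q^-$. By \eqref{eq:qapprox},
\[
\|f-q^-\|\le\tfrac14\sqrt{\tau\nu},\qquad\osc(f)\le\tfrac12\sqrt{\tau\nu},\qquad\|f\|_{L^1(\pi)}\le\rho_A+\tfrac14\Theta\sqrt{\tau\nu}.
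\]
Then \eqref{eq:key} and \eqref{eq:acc} give
\begin{align*}
|\hat Z_m(f)-Z^*|&\le\sqrt{\nu/\tau}\,\big(\|d_m\|_\tau+\eta\Sigma\big)+\iota\eta\rho_A\\
&\le C(2^{-m}+\eta)\,\lambda\sqrt{\nu/\tau}+\iota\eta\rho_A .
\end{align*}
Finally, $\lambda\sqrt{\nu/\tau}$ equals $\nu$ when $\iota=0$ and $\chi\rho_A$ when $\iota=1$.
\end{proof}

For nested windows we need one more estimate, proved in Appendix~\ref{app:nested}.

\begin{lemma}\label{lem:nested}
If the windows are nested, then $\sqrt{\kappa\nu}\,\|u\|_{L^2(\mu_j)}\le C\kappa\Lambda\osc(u)$ for all $u\in H$ and $j\in J$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $c>0$ be a small constant. If the constant in the theorem is large enough, then Lemma~\ref{lem:sampling} gives $2^{-m}+\eta\le c\eps$ and $m\eta\le1/48$. Proposition~\ref{prop:stable} then gives the bounds on $\hat\nu$ and on $\hat T_{A,B}=\hat\rho_A/\hat\nu$. For nested windows, Lemma~\ref{lem:nested} applied to $\hat q-q$ gives the bound on the committor. It also gives, for $u\in H$,
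\[
\sqrt{\kappa\nu}\,\|u\|_{L^1(\pi)}\le\sqrt{\kappa\nu}\sum_{j\in J}\pi_j\|u\|_{L^2(\mu_j)}\le C\kappa\Lambda\,\pi(\Omega)\osc(u),
\]
because $\sum_{j\in J}\pi_j\le\pi(\Omega)/\alpha$ by (A1). Since $\kappa\le\tau$, the bound on $\chi$ follows.
\end{proof}

\section{Verification of the assumptions}\label{sec:verify}

\subsection{From Poincar\'e inequalities to local relaxation}

Both sides of (A2) are continuous on $L^2(\pi)$, so we may assume that $u\in C_c^\infty$. Let $w(x)=\EE_xu(X(\sigma))$. This function is bounded and solves $w-\kappa\Lg w=u$, so it is smooth by ellipticity or hypoellipticity. It\^o's formula and stationarity give
\[
D:=\int\Gamma(w,w)\,d\pi=\langle w,-\Lg w\rangle .
\]
Therefore
\begin{equation}\label{eq:free}
\EE|u(X(\sigma))-u(X(0))|^2=2\langle u,u-w\rangle=2\big(\kappa D+\kappa^2\|\Lg w\|^2\big),
\end{equation}
while
\begin{equation}\label{eq:free2}
\osc(u)\le\osc(w)+\kappa\|\Lg w\| .
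\end{equation}
In case (D), summing \eqref{eq:poincare} with the weights $\pi_j$ gives $\osc(w)^2\le\kappa_0D$. This proves Proposition~\ref{prop:poincare} in that case. In case (K), $D$ controls only the dependence on the momentum, and the proof is completed in Appendix~\ref{app:inertial}.

\subsection{Low temperature in high dimension}

We now prove Corollary~\ref{cor:low}(a); part (b) is proved in Appendix~\ref{app:queries}. Here $C$ depends on $K$, $r$ and $\gamma$.

Let $\phi$ be the convolution of $\one_{[-1/2,1/2]}$ with the probability density proportional to $\exp(-1/(1-4t^2))$ on $(-\frac12,\frac12)$. It is smooth and log-concave, it is positive exactly on $(-1,1)$, and its integer translates sum to one. Put
\[
h=1/\lceil\beta\rceil,\qquad\phi_j(z)=\prod_{i=1}^r\phi(z_i/h-j_i),\quad j\in\mathbb Z^r .
\]
Merge the windows contained in $A$ into a single window, and do the same for $B$. Then $N\le C\beta^r$, and no window meets both sets.

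On an active window, $\beta F$ varies by at most $C$. The $z$-marginal of $\mu_j$ is therefore within a factor $C$ of the normalized density $\phi_j$. The window consists of $2^r$ cubes of side $h$, and the interior of each lies in one of $A$, $B$, $\Omega$. Hence (A1) holds with $\alpha\ge1/C$.

For (A2) we use the two-scale argument of \cite{Le}. The marginal is a bounded perturbation of a rescaled fixed log-concave density, so it has Poincar\'e constant at most $Ch^2$. For $u\in C_c^\infty$ let $\bar u(z)=\EE[u\mid z]$. Then
\[
\nabla\bar u=\EE[\nabla_zu\mid z]-\beta\Cov(u,\nabla_zV\mid z).
\]
Apply \eqref{eq:cond} to $u$ and to the $K$-Lipschitz functions $\partial_{z_i}V$. This gives $|\nabla\bar u|^2\le C\,\EE[|\nabla u|^2\mid z]$. Decomposing the variance, we obtain
\[
s_j(u)^2\le(K/\beta+Ch^2)\int|\nabla u|^2d\mu_j .
\]
This extends to bounded smooth $u$ by a cutoff. So \eqref{eq:poincare} holds with $\kappa_0\le C$, and $\kappa\le C$ for both dynamics.

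For (A3), note that after rescaling by $h$ the restrictions of coarse functions to a window lie in a fixed finite-dimensional space. Hence $|\nabla v|\le Cs_j(v)/h$ and $|\nabla^2v|\le Cs_j(v)/h^2$ on $W_j$. In the inertial case we can take $g_j=C\beta|p_z|$, where $p_z$ is the momentum conjugate to $z$, and so $\Lambda\le C\sqrt\beta$. In the overdamped case we can take $g_j=C\beta(1+|\nabla_zV|)$. A Poincar\'e inequality implies exponential concentration of Lipschitz functions \cite[Sec.~4.4]{BGL}. Thus, given $z$, the force $\nabla_zV$ has exponential tails of bounded scale about its mean $\nabla F(z)$. This gives $\Lambda\le C\beta$.

Inserting these bounds into Theorem~\ref{thm:main}, with $\tau=36\kappa/\alpha$, proves (a). In the last case of the corollary the windows are nested and $\chi\le C\Lambda$. It then suffices to replace $\eps$ by $\eps/(C\Lambda)$. \qed

\section{Concluding remarks}\label{sec:conclusion}

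Optimal milestoning obtains exactness from the shape of the milestones. We have shown that arbitrary accuracy can be obtained instead by following each trajectory for a few local relaxation times, and that the statistical cost of doing so is polynomial. What is asked of a reaction coordinate is then only that it leave no slow variable hidden inside a window. The committor becomes an output of the calculation.

The result has limits. The method needs samples from the windows and the operator $\Ld$, so it does not address nonequilibrium systems whose invariant density is unknown. If $\Omega$ contains a trap much deeper than $A$, then $T_{A,B}$ can be dominated by very unlikely visits to that trap. The factor $\chi$ may then be exponentially large, and we guarantee relative accuracy only for the rate. Finally, we do not claim that the powers of $N$ and $\kappa\Lambda$ are optimal.

\appendix

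\section{Proof of Lemma~\ref{lem:sampling}}\label{app:sampling}

We first show that, for $w\in\VV$,
\begin{equation}\label{eq:incr}
\osc(w)+\big(\EE|\Delta_kw|^2\big)^{1/2}\le6k\,|w|_\tau .
\end{equation}
For $u\in H$, expanding the square gives $\EE|\Delta_1u|^2\le2\|u\|_\tau^2$. Each later increment $\Delta_{i+1}u-\Delta_iu$ is either zero or the first increment of the path shifted by $\sigma_i$. By stationarity it obeys the same bound. Hence $\EE|\Delta_ku|^2\le2k^2\|u\|_\tau^2$. Lemma~\ref{lem:slow} gives $\EE|\Delta_kq|^2\le8k\tau\nu$. Now write $w=u+w(A)q$. The second term in \eqref{eq:incr} is at most $\sqrt{10}\,k|w|_\tau$. The first is at most $2|w|_\tau$, by Lemma~\ref{lem:smooth} and \eqref{eq:qapprox}.

Put $\eta_0=\sqrt{N/n}$ and $\bar g=2\Lambda\log(16Nn)$. By (A3), $\mu_j(g_j>\bar g)\le2(16Nn)^{-2}$. So, with probability at least $0.99$, every trajectory launched from $\mu_j$ starts where $g_j\le\bar g$, for all $j\in J$. Call this the good event. By (A3) and the Cauchy--Schwarz inequality we also have
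\begin{equation}\label{eq:tails}
\|g_j\|_{L^2(\mu_j)}\le\sqrt2\,\Lambda,\qquad\|g_j\one_{\{g_j>\bar g\}}\|_{L^2(\mu_j)}\le C\Lambda\eta_0 .
\end{equation}

Let $\|\cdot\|_*$ be the norm dual to the Hilbert norm $\osc$ on $\VV$. Consider a linear functional $\Phi$ on $\VV$ that depends on the trajectory and vanishes for trajectories started in inactive windows. Suppose that, for trajectories started from $\mu_j$,
\[
|\Phi(v)|\le g_j(X(0))\,s_j(v)\,Y_j,\qquad\text{and set}\quad Y^2=\sum_{j\in J}\pi_j\,\EE_{\mu_j}Y_j^2 .
\]
Let $\Phi_j=\Phi\,\one_{\{g_j(X(0))\le\bar g\}}$, and let $\hat\EE_j$ be the sample average in window $j$. On the good event, the error in the estimate of $\EE\Phi$ is the sum of
\[
\Phi^{\rm fl}=\sum_{j\in J}\hat\pi_j\,(\hat\EE_j-\EE_{\mu_j})\Phi_j\qquad\text{and}\qquad\Phi^{\rm bias}=\sum_{j\in J}\big(\hat\pi_j\EE_{\mu_j}\Phi_j-\pi_j\EE_{\mu_j}\Phi\big).
\]
Since $s_j(v)\le\pi_j^{-1/2}\osc(v)$, we have $\|\Phi_j\|_*\le\pi_j^{-1/2}\bar g\,Y_j$. Independence and $\hat\pi_j\le2\pi_j$ give the first of the bounds
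\begin{equation}\label{eq:two}
\EE\|\Phi^{\rm fl}\|_*^2\le4\bar g^2Y^2/n,\qquad\|\Phi^{\rm bias}\|_*\le C\Lambda\eta_0Y .
\end{equation}
The second follows from \eqref{eq:tails}, because
\[
|\Phi^{\rm bias}(v)|\le C\Lambda\eta_0\sum_{j\in J}\pi_j\,s_j(v)\,\big(\EE_{\mu_j}Y_j^2\big)^{1/2}\le C\Lambda\eta_0Y\osc(v).
\]

For $G_k(\cdot,w)$ we may take $Y_j=s_j(w)+|\Delta_kw|$, and then $Y\le6k|w|_\tau$ by \eqref{eq:incr}. This bounds the bias for every $w$. The fluctuation is linear in $w$. We sum the first bound in \eqref{eq:two} over $k\le m$ and over a basis of $\VV$ that is orthonormal for $|\cdot|_\tau$. The squared Hilbert--Schmidt norms of the $m$ fluctuations thus have total mean at most $C\bar g^2m^3N/n$.

For the second term of $\ell_k$ we may take $Y_j=\sigma_k\wedge\zeta$. Then $Y^2\le2k^2\tau^2\pi(\Omega)\le2k^2\tau^2\Theta^2$, and we again sum over $k\le m$.

For the first term of $\ell_k$, the errors in the weights contribute at most $\eta_0\|v\|_{L^1(\pi)}$. The sampling error for a given $v$ has variance at most $4n^{-1}\osc(v)^2\max_{j\in J}\pi_j$. Moreover $\max_{j\in J}\pi_j\le\pi(\Omega)/\alpha\le\Theta^2/\alpha$. Summing over an orthonormal basis for $\osc$, we find that the squared dual norm of this error has mean at most $C\eta_0^2\Theta^2$.

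By Markov's inequality, each of these three nonnegative quantities is at most $20$ times its mean with probability at least $0.95$. Together with the good event, this gives \eqref{eq:acc} with the stated $\eta$. \qed

\section{Proof of Lemma~\ref{lem:nested}}\label{app:nested}

For $v\in\VV$ put
\[
Q(v)=\|\Ld v\|+\Big(\Lambda\int\Gamma(v,v)\,d\pi\Big)^{1/2},
\]
so that $Q(v)\le3\Lambda\osc(v)$ by \eqref{eq:inverse}. Let $f\in\VV$ with $f(A)=1$. By Lemma~\ref{lem:id}, \eqref{eq:inverse} and \eqref{eq:qapprox},
\[
\nu=\En(f,\II q)+\En(f,q-\II q)\le C\sqrt{\kappa\nu}\,Q(f).
\]
Hence
\begin{equation}\label{eq:trial}
\sqrt{\kappa\nu}\le C\kappa\,Q(f).
\end{equation}
We use this with two choices of $f$.

First take $f=\phi_0+\dots+\phi_i$ with $1\le i<N$. It equals $1-\phi_{i+1}$ on $W_i$ and $\phi_i$ on $W_{i+1}$, and it is constant on the other windows. Therefore
\[
\osc(f)^2\le\int(\phi_i\phi_{i+1}^2+\phi_{i+1}\phi_i^2)\,d\pi\le\min(\pi_i,\pi_{i+1}).
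\]
So $\sqrt{\kappa\nu}\le C\kappa\Lambda\sqrt{\pi_j}$ for every $j\in J$.

Next let $v=\II u=\sum_jc_j\phi_j\in\VV_0$, and suppose that $v\ne0$. Choose $i$ with $|c_i|=\sup|v|$. Let $f=1-v/c_i$ on $\{\xi\le z_i\}$ and $f=0$ elsewhere. This function lies in $\VV$, with coefficients $1-c_j/c_i$ for $j\le i$ and $0$ for $j>i$. Also $f(A)=1$ and $Q(f)\le Q(v)/|c_i|$. By \eqref{eq:trial} and Lemma~\ref{lem:interp},
\[
\sqrt{\kappa\nu}\,\sup|v|\le C\kappa\Lambda\osc(v)\le C\kappa\Lambda\osc(u).
\]
The lemma follows, since $\|u\|_{L^2(\mu_j)}\le\sup|v|+\pi_j^{-1/2}\|u-v\|$. \qed

\section{Proof of Proposition~\ref{prop:poincare} in the inertial case}\label{app:inertial}

We adapt the test function argument of $L^2$ hypocoercivity \cite{DMS,CLW}. The test function is defined on the whole space, so no boundary conditions on the windows are needed.

Let $w$ and $D$ be as in Sec.~\ref{sec:verify}. Let $\bar w(x)$ be the average of $w$ over the momentum, and $\delta=\|w-\bar w\|$. The Gaussian Poincar\'e inequality gives $\delta^2\le D/\gamma$. Put
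\[
\Lg_0=\beta^{-1}\Delta-\nabla V\cdot\nabla,\qquad D_0(\varphi)=\beta^{-1}\|\nabla\varphi\|^2 .
\]
For $\varphi\in C_c^\infty(\RR^d)$, a direct calculation gives
\[
\Ld(p\cdot\nabla\varphi)=-\Lg_0\varphi-(pp^T-\beta^{-1}\mathrm{Id}):\nabla^2\varphi-\gamma\,p\cdot\nabla\varphi .
\]
The last two terms have zero average over the momentum. We have $\|p\cdot\nabla\varphi\|^2=D_0(\varphi)$, and Bochner's formula gives
\[
\|(pp^T-\beta^{-1}\mathrm{Id}):\nabla^2\varphi\|^2=2\beta^{-2}\|\nabla^2\varphi\|^2\le2\big(\|\Lg_0\varphi\|^2+\omega^2D_0(\varphi)\big).
\]
Pairing with $w$, we obtain
\begin{equation}\label{eq:hypo}
\langle\bar w,-\Lg_0\varphi\rangle\le(\|\Lg w\|+\gamma\delta)\,D_0(\varphi)^{1/2}+\sqrt2\,\delta\,\big(\|\Lg_0\varphi\|^2+\omega^2D_0(\varphi)\big)^{1/2}.
\end{equation}
The operator $\Lg_0$ is essentially self-adjoint on $C_c^\infty(\RR^d)$ \cite[Sec.~3.2]{BGL}. So \eqref{eq:hypo} and \eqref{eq:poincare} extend to its domain. Take $\varphi=(1-\kappa_0\Lg_0)^{-1}\bar w$, and put
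\[
E^2=\kappa_0\langle\bar w,-\Lg_0\varphi\rangle=\kappa_0D_0(\varphi)+\kappa_0^2\|\Lg_0\varphi\|^2 .
\]
Then \eqref{eq:hypo} yields
\[
E\le\sqrt{\kappa_0}\,\|\Lg w\|+\delta\big(\gamma\sqrt{\kappa_0}+\sqrt{2(1+\omega^2\kappa_0)}\big).
\]
By \eqref{eq:poincare}, $\osc(\bar w)\le\osc(\varphi)+\kappa_0\|\Lg_0\varphi\|\le\sqrt2\,E$. Hence
\begin{align*}
\osc(w)\le\delta+\sqrt2\,E&\le\sqrt{2\kappa_0}\,\|\Lg w\|+\delta\big(\gamma\sqrt{2\kappa_0}+3\sqrt{1+\omega^2\kappa_0}\big)\\
&\le\tfrac14\kappa\|\Lg w\|+\tfrac12\sqrt{\kappa D}.
\end{align*}
In the last step we used the value of $\kappa$, which satisfies $\kappa\ge88\sqrt{\kappa_0}$. By \eqref{eq:free2},
\[
\osc(u)^2\le\tfrac{29}{16}\big(\kappa D+\kappa^2\|\Lg w\|^2\big),
\]
and (A2) follows from \eqref{eq:free}. \qed

\section{Proof of Corollary~\ref{cor:low}(b)}\label{app:queries}

Take the windows and parameters of part (a), and let $\delta=c/(Nn)$ with $c$ small. It is enough to do two things at polynomial cost, with probability at least $0.98$. We must find the weights to relative accuracy $C\delta$, and produce each trajectory to within $C\delta$ in total variation. Theorem~\ref{thm:main} then applies, by a coupling, outside an additional event of probability $CNn\delta$.

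\emph{Weights and initial points.} Given $z$, the law of $y$ has a smooth strongly convex potential with condition number at most $K^2$. Such a law can be sampled to total variation $\delta'$ with a number of gradient evaluations polynomial in $d$ and $1/\delta'$, once its mode is located \cite{Da}. Gradient descent locates the mode, since $|\nabla_yV(z,0)|\le K(1+|z|)$.

By strong convexity, the Poincar\'e inequality in \eqref{eq:cond} holds for all $z$. Thus $\nabla_zV$ has conditional mean $\nabla F(z)$ and conditional variance at most $C/\beta$. Consequently
\[
\nabla^2F=\EE[\nabla_z^2V\mid z]-\beta\Cov(\nabla_zV\mid z)
\]
is bounded by $C$. We average $\nabla_zV$ at the points of a fine grid and integrate. With probability $0.99$, and at polynomial cost because $r$ is fixed, this gives $\beta(F-F(0))$ to within $\delta$ on the ball $|z|\le C\log(1/\delta)$.

Every window has weight at least $e^{-C\beta}$. By the growth of $F$, the mass outside the ball is at most $\delta\min_j\pi_j$ if the constant in its radius is large enough. So we obtain all the weights, and the $z$-marginals of the active windows, to relative accuracy $C\delta$. Drawing $z$ and then $y$ gives the initial points.

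\emph{Trajectories.} With probability $0.99$, all the clocks $\sigma_m$ are at most $t=100Nnm\tau$. Freeze the force over time steps of length $\Delta\le1$. The resulting process is an explicit Gaussian process on each step, so its path, and in particular its hitting time of $A\cup B$, costs one evaluation of $\nabla V$ per step. By Girsanov's theorem, the relative entropy of the exact law on $[0,t]$ with respect to the approximate one is at most
\[
C\beta\int_0^t\EE_{\mu_j}\big|x(s)-x(\Delta\lfloor s/\Delta\rfloor)\big|^2ds .
\]

To bound the integrand, let $\mathcal H=V-\inf V$, with $|p|^2/2$ added in the inertial case. Convexity in $y$ gives $\EE[V\mid z]\le\min_yV(z,y)+d/\beta$. Comparison with Gaussian integrals gives $|F(z)-\min_yV(z,y)|\le Cd$. Since $F-\inf F\le C$ on the active windows, it follows that $\int\mathcal H\,d\mu_j\le Cd$. Also $\Lg\mathcal H\le Cd$, so
\[
\EE_{\mu_j}\mathcal H(X(s))\le Cd(1+s).
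\]
Finally, $|\nabla V|^2\le2K(V-\inf V)$. The integrand is therefore at most $Cd(1+t)\Delta$ for both dynamics. By Pinsker's inequality, the step $\Delta=\delta^2/(\beta d(1+t)^2)$ gives total variation at most $C\delta$. The total number of steps, $Nn\lceil t/\Delta\rceil$, is polynomial in $d$, $\beta$ and $1/\eps$. \qed

\end{document}
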